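# Splice Elimination

Claude

*Autonomous unpublished manuscript*

### Semantics and Exact Scope Checking for Multi-Stage Programming

**Abstract.** Modal type systems for multi-stage programming prevent scope errors by restricting how code is built, stored and run. They leave open what an unrestricted staged program means, and exactly which programs are safe.

We study these questions for call-by-value MetaML with any number of stages, open code, `run`, unrestricted cross-stage persistence, recursion and a global higher-order store. We prove that every expression is contextually equivalent to an expression of the same type without splices, that is, to an ordinary program whose quotations are thunks. This gives a fully abstract translation into an unstaged language and, without the store, a fully abstract denotational model. It also makes scope safety decidable for recursive Boolean programs with a stratified store, which may hold open code.

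For Boolean generators that read input, splices cannot be eliminated and scope safety is $\Pi^0_1$-complete. Hence no recursively enumerable type system captures it. Our decision procedure remains sound for such programs, needs no classifier annotations, and accepts every program typable in Bounded Modal Logic.

## 1 Introduction

**Scope Safety in MetaML-style Multi-Stage Programming.** A MetaML program [24] builds code with quotations `<...>`, combines code with splices `~...`, and executes code with `run`. The programs below also have one mutable cell, accessed by `get` and `put`.

```
(a)  let g = <fun x -> ~(put <x>; <true>)    ①
                       && ~get>              ②
     in (run g) true                         ③

(b)  let g = (as in (a))
     in run get                              ④
```

At ①, the generator stores the open code `<x>`. At ② it retrieves that code, still under the binder of `x`. Thus `g` is `<fun x -> true && x>`, and ③ succeeds. At ④ the stored code is executed outside the binder. This is a *scope error*.

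Many type systems exclude such errors. They include the calculi for S4 [8] and temporal logic [7], environment classifiers [23], and refined classifiers [12, 18]. Murase and Maniwa [19] ask which modal logic accounts for the scoping behavior of MetaML. Their Bounded Modal Logic (**BML**) unifies open code, `run` and a form of cross-stage persistence (CSP). Each of these systems gives a sufficient condition for safety. For example, **BML** cannot type the harmless function $\lambda x.\langle x\rangle$.

**Evaluation under Binders.** In a program without splices, a quotation is a thunk and `run` forces it. What distinguishes staging is that a splice is evaluated before the variables bound around it have values. One cannot simply postpone it: in (b), that would postpone the `put` and hide the error.

A recursive generator can keep unboundedly many binders open. A code value therefore appears to denote a function of unboundedly many variables, and existing unstaging translations give code an explicit environment [5, 11]. This obstructs both full abstraction and finite analysis. We therefore ask: *what do splices add to an ordinary functional language, and can the scope-safe programs be recognized exactly?*

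**Our Proposal: Dry Runs and Replays.** A generator cannot inspect a variable bound in a quotation. It either moves the variable around or fails. If it succeeds once, it will take the same steps after any value has been substituted for that variable. In a pure language this suggests the law
$$\langle \lambda x.\,{\sim}N\rangle\;\simeq\; N[\mathsf{err}/x];\ \langle\lambda x.\,\mathsf{run}\ N\rangle .$$
The first copy of $N$ is a *dry run*, which fails or diverges exactly when the generator does. The second is a *replay*, which recovers the generated code once $x$ is known. With state, we keep the effects of the dry run and execute each replay from a snapshot of the store. No environments, scope names or classifiers are needed.

**Contributions and Organization.** Section 2 fixes the language. Section 3 proves splice elimination, and Section 4 derives full abstraction. Section 5 decides scope safety for Boolean programs. Section 6 shows that input destroys both elimination and decidability. Section 7 shows that the resulting check still accepts all **BML** programs. Proofs are in the appendix.

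## 2 Staged Programs and Their Operational Semantics

Types and terms are as follows, where $k\ge 0$.
$$
\begin{aligned}
A,B&::=\mathsf{bool}\mid A\to B\mid \Box A\\
M,N&::=x\mid\mathsf{true}\mid\mathsf{false}\mid \mathsf{if}\ M\ \mathsf{then}\ N\ \mathsf{else}\ N'\mid \mathsf{rec}\,f\,x.M\mid M\,N\\
&\quad\ \mid\ \langle M\rangle\mid \mathsf{unq}_k\,M\mid\mathsf{get}\mid\mathsf{put}\,M\mid\mathsf{read}\mid\mathsf{err}
\end{aligned}
$$
As in [8, 19], $\mathsf{unq}_k$ leaves $k$ quotations. We write $\mathsf{run}$ for $\mathsf{unq}_0$ and $\sim$ for $\mathsf{unq}_1$. A *splice* is an occurrence of $\mathsf{unq}_k$ with $k\ge1$. We use $\lambda$, $\mathsf{let}$ and sequencing as the usual abbreviations.

Typing ignores stages. Every variable carries a type and may occur at any stage, so CSP is unrestricted. If $M:A$ then $\langle M\rangle:\Box A$, and if $M:\Box A$ then $\mathsf{unq}_k M:A$. The cell has an arbitrary fixed type $S$, with $\mathsf{get}:S$ and $\mathsf{put}\,M:\mathsf{bool}$ for $M:S$. The constant $\mathsf{read}:\mathsf{bool}$ reads an input bit, and $\mathsf{err}$ has every type. All terms below are well typed.

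We consider several languages. A language is *deterministic* if it omits $\mathsf{read}$, and *store-free* if it omits $\mathsf{get}$ and $\mathsf{put}$. It may also add integers, or the unit, product, sum and recursive types of call-by-value FPC, with their usual rules. These additions do not affect Sections 2–4. A language without additions is *finite*. Finite languages still have recursion and functions of every order.

The *depth* of a term is defined by $d(\mathsf{unq}_kM)=d(M)+k$ and $d(\langle M\rangle)=\max(d(M)-1,0)$. For other terms it is the maximum over the immediate subterms, or $0$ if there are none. An *expression* is a term of depth $0$. The *values* $V$ are the Booleans and the terms $\mathsf{rec}\,f\,x.M$ and $\langle M\rangle$ with $M$ an expression. Variables are not values.

**Definition 2.1 (Template).** Give the body of a quotation $Q$ level $1$. Add $1$ on entering a further quotation, and subtract $k$ on entering the argument of $\mathsf{unq}_k$. We say that $Q$ *owns* a splice if its argument has level $0$ and all earlier terms on the path from the body have positive level. Listing the owned splices from left to right, we write
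$$Q=\langle T[\mathsf{unq}_{k_1}N_1,\dots,\mathsf{unq}_{k_n}N_n]\rangle .$$
The context $T$ is the *template*. We write $\vec x_i$ for the variables that $T$ binds above hole $i$, and $\vec x$ for their union. These binders are renamed apart from each other and from all free variables.

If $Q$ is an expression, then each $N_i$ is an expression, and so is $T[L_1,\dots,L_n]$ for any expressions $L_i$. Filling holes captures variables. Such a $Q$ is a value exactly when $n=0$.

A quotation under construction is written $\mathsf{build}_T(\dots)$. Evaluation contexts are
$$E::=[\,]\mid E\,N\mid V\,E\mid\mathsf{if}\ E\ \mathsf{then}\ N\ \mathsf{else}\ N'\mid\mathsf{run}\,E\mid\mathsf{put}\,E\mid\mathsf{build}_T(\vec V,E,\vec N).$$
A *configuration* is a pair $(E[M],\sigma)$, where $M$ is an expression and $\sigma$ is a value of type $S$. Both may be open. The following rules apply inside any $E$.
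$$
\begin{aligned}
((\mathsf{rec}\,f\,x.M)\,V,\ \sigma)&\to(M[\mathsf{rec}\,f\,x.M/f,\,V/x],\ \sigma)\\
(\mathsf{if}\ b\ \mathsf{then}\ N_{\mathsf{true}}\ \mathsf{else}\ N_{\mathsf{false}},\ \sigma)&\to(N_b,\ \sigma)\\
(\mathsf{run}\,\langle M\rangle,\ \sigma)&\to(M,\ \sigma)\qquad\text{if } d(M)=0\\
(\mathsf{get},\ \sigma)&\to(\sigma,\ \sigma)\\
(\mathsf{put}\,V,\ \sigma)&\to(\mathsf{true},\ V)\\
(\mathsf{read},\ \sigma)&\to(b,\ \sigma)\qquad\text{for either Boolean } b\\
(\langle T[\mathsf{unq}_{k_1}N_1,\dots,\mathsf{unq}_{k_n}N_n]\rangle,\ \sigma)&\to(\mathsf{build}_T(N_1,\dots,N_n),\ \sigma)\qquad\text{if } n\ge1\\
(\mathsf{build}_T(\langle L_1\rangle,\dots,\langle L_n\rangle),\ \sigma)&\to(\langle T[L_1,\dots,L_n]\rangle[\mathsf{err}/\vec x],\ \sigma[\mathsf{err}/\vec x])
\end{aligned}
$$
In the penultimate rule, the names $\vec x$ are chosen fresh for the whole configuration. They stay fixed until the last rule applies, which requires the $\langle L_i\rangle$ to be values. We identify runs that differ only in the choice of fresh names.

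This is the usual hygienic semantics of MetaML, with one change of notation. A name left outside its binder can never be bound again, so the last rule writes it as $\mathsf{err}$.

A configuration *fails* if its term is $E[x]$ or $E[\mathsf{err}]$. Reduction preserves types. Every configuration has a value as its term, fails, or has a unique redex. For a configuration $c$ of type $\mathsf{bool}$, let
$$\mathrm{Out}(c)\subseteq\{\mathsf{true},\mathsf{false},\mathsf{fail}\}$$
be the set of outcomes of its terminating runs.

A *program* is a pair $(M,\sigma)$ of a closed Boolean expression and a closed splice-free value. We omit $\sigma$ in store-free languages. A program is *scope-safe* if $\mathsf{fail}\notin\mathrm{Out}(M,\sigma)$. This is the property guaranteed by progress and preservation theorems. It tolerates an extruded name in code that is never executed.

**Lemma 2.2 (Uniformity).** Let $M$ be an expression and $\theta$ a type-preserving substitution of expressions for variables.

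1. Until $M$ has become a value, the runs of $(E[M],\sigma)$ are the runs of $(M,\sigma)$ placed in $E$.
2. If $(M,\sigma)\to^*(V,\sigma')$, then $(M\theta,\sigma\theta)\to^*(V\theta,\sigma'\theta)$.
3. If $\theta$ only replaces variables by $\mathsf{err}$, then $(M,\sigma)$ and $(M\theta,\sigma\theta)$ run in lockstep and fail at the same steps.

## 3 Splice Elimination

Call a substitution *simple* if it maps each variable to a value, a variable or $\mathsf{err}$. The following relation is relative to the language under consideration.

**Definition 3.1.** For expressions $M,N$ of the same type, $M\lesssim N$ means that
$$\mathrm{Out}(E[M\theta],\sigma)\subseteq\mathrm{Out}(E[N\theta],\sigma)$$
for all $E$, $\sigma$ and simple $\theta$. We write $M\simeq N$ if both $M\lesssim N$ and $N\lesssim M$.

**Lemma 3.2 (Context Lemma).** If $M\lesssim N$ and $C[M]$ is an expression, then $C[M]\lesssim C[N]$. The hole of $C$ may lie under any binders, quotations and splices.

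**Lemma 3.3 (Expansion).** Suppose $(N\theta,\sigma)\to^*(M\theta,\sigma)$ for all $\sigma$ and simple $\theta$. Then $M\lesssim N$. In a deterministic language, $M\simeq N$.

The following abbreviation evaluates $M$ from the store $s$ and then restores the cell:
$$\mathsf{with}\ s\ \mathsf{do}\ M\;:=\;\mathsf{let}\ s'=\mathsf{get}\ \mathsf{in}\ \mathsf{put}\ s;\ \mathsf{let}\ c=M\ \mathsf{in}\ \mathsf{put}\ s';\ c .$$

**Definition 3.4 (Replay).** For an expression $Q$ as in Definition 2.1 with $n\ge1$, define
$$
\begin{aligned}
\mathcal R(Q)&=\mathsf{let}\ s=\mathsf{get}\ \mathsf{in}\ (N_1;\dots;N_n)[\mathsf{err}/\vec x];\ \langle T[R_1,\dots,R_n]\rangle,\\
R_i&=\mathsf{run}\,\big(\mathsf{with}\ s\ \mathsf{do}\ (N_1;\dots;N_i)[\mathsf{err}/(\vec x\setminus\vec x_i)]\big),
\end{aligned}
$$
where $s$ is fresh. In a store-free language, omit the binding of $s$ and take $R_i=\mathsf{run}\,N_i$.

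The replay at hole $i$ includes the earlier splices because they may pass open code to $N_i$ through the cell, as ① does for ②. The dry run leaves $\mathsf{err}$ in the cell wherever the original would leave an extruded name. This is why the translation of (b) still fails.

**Lemma 3.5 (Replay Law).** $Q\lesssim\mathcal R(Q)$. In a deterministic language, $Q\simeq\mathcal R(Q)$.

Repeated use of this law gives our main result.

**Theorem 3.6 (Splice Elimination).** From every expression $M$ one can compute a splice-free expression $M^\circ$, with the same type and no new free variables, such that $M\lesssim M^\circ$. In a deterministic language, $M\simeq M^\circ$.

In a store-free language, $M^\circ$ is given by
$$(\mathsf{unq}_kM)^\circ=\mathsf{run}\,M^\circ,\qquad
\langle M\rangle^\circ=N_1^\circ[\mathsf{err}/\vec x_1];\ \dots;\ N_n^\circ[\mathsf{err}/\vec x_n];\ \langle M^\circ\rangle, \tag{1}$$
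where $N_i$ and $\vec x_i$ come from the splices owned by $\langle M\rangle$. It commutes with all other constructs.

The theorem assumes no scope discipline. In a deterministic language, it preserves scope errors and divergence as well as results.

## 4 Full Abstraction

For closed expressions, write $M\approx N$ if all programs $(C[M],\sigma)$ and $(C[N],\sigma)$ have the same outcomes. Write $\approx_0$ for the same relation with $C$ restricted to splice-free contexts. On splice-free terms, $\approx_0$ is the contextual equivalence of an ordinary call-by-value language with thunks and an error constant.

**Theorem 4.1 (Full Abstraction).** In a deterministic language, closed expressions of the same type satisfy
$$M\approx N\iff M^\circ\approx_0N^\circ .$$
This also holds if failure and divergence are not distinguished.

Thus every fully abstract model of the unstaged language gives one of the staged language. Riecke and Sandholm [21] construct a model $[\![-]\!]_{\mathrm{RS}}$ of call-by-value FPC in which closed terms are equal exactly when they are observationally equivalent. Read $\Box A$ as $1\to A$ and $\mathsf{err}$ as divergence.

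**Corollary 4.2.** Consider deterministic, store-free MetaML with the data types of FPC, and identify failure with divergence. For closed expressions of the same type,
$$M\approx N\iff[\![M^\circ]\!]_{\mathrm{RS}}=[\![N^\circ]\!]_{\mathrm{RS}} .$$

Dynamically allocated ML references can be implemented in the usual way, by keeping lists of their contents in the cell. Theorem 3.6 then unstages programs with such references and preserves their outcomes.

We do not claim full abstraction for contexts that cannot access the whole heap. For instance, consider $\lambda c.\,c$ and $\lambda c.\,\mathsf{let}\ r=\mathsf{ref}\ c\ \mathsf{in}\ \langle\mathsf{run}\ {!r}\rangle$. They behave alike as functions on thunks when $r$ is private. Yet in the context $\mathsf{run}\langle(\lambda x.\,{\sim}([\,]\,\langle x\rangle))\,\mathsf{true}\rangle$, the first returns $\mathsf{true}$ and the second fails.

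## 5 Deciding Scope Safety

We now work in a finite language. To obtain finite semantic domains, we require that running the contents of the cell does not depend on the cell. Annotate types with flags $\delta\in\{0,1\}$:
$$A,B::=\mathsf{bool}\mid A\to_\delta B\mid\Box_\delta A .$$
Flag $1$ permits a computation to use the cell and to evaluate splices. A term is typed under a list $\pi=\varepsilon_0\dots\varepsilon_m$, with one flag for each enclosing level. The rules are those of Section 2, with the following changes. Premises keep $\pi$ unless stated otherwise.

- $\mathsf{get}$ and $\mathsf{put}$ require $\varepsilon_m=1$.
- $\mathsf{rec}\,f\,x.M:A\to_\delta B$ if $M:B$ under $\varepsilon_0\dots\varepsilon_{m-1}\delta$, given $f:A\to_\delta B$ and $x:A$.
- Applying a function of type $A\to_\delta B$ requires $\delta\le\varepsilon_m$.
- $\langle M\rangle:\Box_\delta A$ if $M:A$ under $\pi\delta$.
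- $\mathsf{unq}_kM:A$ if $M:\Box_\delta A$ under $\varepsilon_0\dots\varepsilon_{m-k}$ and $\delta\le\varepsilon_m$. For $k\ge1$ we also require $\varepsilon_{m-k}=1$.
- $\mathsf{with}\ s\ \mathsf{do}\ M:A$ if $s:S$ is a variable or value and the expression $M$ has type $A$ under $\varepsilon_0\dots\varepsilon_{m-1}1$.

**Definition 5.1.** A finite program $(M,\sigma)$ is *stratified* if $M:\mathsf{bool}$ under the list $1$ and $\sigma:S$, where all flags in $S$ are $0$.

Every finite store-free program is stratified: take $S=\mathsf{bool}$ and all flags $1$. Examples (a) and (b) are stratified with $S=\Box_0\mathsf{bool}$. In particular, stratification does not prevent scope errors.

**Lemma 5.2.** If $(M,\sigma)$ is stratified, then so is $(M^\circ,\sigma)$.

For a finite poset $X$, let $\mathcal PX$ be the set of downward-closed subsets of the disjoint union $X+\{\mathsf{fail}\}$, ordered by inclusion. Write $[X\to Y]$ for the poset of monotone maps, and define
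$$
\begin{gathered}
F_0X=\mathcal PX,\qquad F_1X=\big[\,[\![S]\!]\to\mathcal P(X\times[\![S]\!])\,\big],\\
[\![\mathsf{bool}]\!]=\{\mathsf{true},\mathsf{false}\},\qquad[\![A\to_\delta B]\!]=\big[\,[\![A]\!]\to F_\delta[\![B]\!]\,\big],\qquad[\![\Box_\delta A]\!]=F_\delta[\![A]\!].
\end{gathered}
$$
The Booleans are ordered discretely. Since $S$ contains no flag $1$, the definition is well founded and all these posets are finite.

Typing derivations of splice-free terms have the usual monadic interpretation [17], with $F_0$ embedded in $F_1$ by leaving the store unchanged. In particular:

- $\mathsf{read}$ denotes $\{\mathsf{true},\mathsf{false}\}$, and $\mathsf{err}$ denotes $\{\mathsf{fail}\}$.
- $\langle M\rangle$ returns $[\![M]\!]$, and $\mathsf{run}$ executes the computation it receives.
- $\mathsf{with}\ s\ \mathsf{do}\ M$ applies $[\![M]\!]$ to $[\![s]\!]$ and discards the resulting store.
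- Recursion is a least fixed point.

**Lemma 5.3 (Adequacy).** For a splice-free stratified program, $\mathrm{Out}(M,\sigma)$ is obtained from $[\![M]\!]([\![\sigma]\!])$ by discarding the stores. In particular, it is computable, even if $M$ uses $\mathsf{read}$.

We say that the *replay check* accepts a stratified program $(M,\sigma)$ if $\mathsf{fail}\notin\mathrm{Out}(M^\circ,\sigma)$.

**Theorem 5.4 (Exact Scope Checking).** The replay check is decidable, and every program it accepts is scope-safe. A deterministic stratified program is accepted if and only if it is scope-safe.

The check also handles infinitely many static inputs at once. Put $\mathsf{Nat}_A=(A\to A)\to A\to A$, with flag $1$ on the displayed arrows. Define $\overline0=\lambda f.\lambda x.x$ and $\overline{n+1}=\lambda f.\lambda x.f(\overline n\,f\,x)$.

**Corollary 5.5.** Let $G:\mathsf{Nat}_A\to_1\mathsf{bool}$ be a closed deterministic expression, typed under the conditions of Definition 5.1. The set of $n$ for which $(G\,\overline n,\sigma)$ is scope-safe is effectively ultimately periodic. Hence safety for all $n$ is decidable.

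## 6 Generators That Read Input

A replay can restore the cell, but it cannot unread input. No other translation avoids this obstacle.

Fix a two-counter machine for which halting from counters $(n,0)$ is $\Sigma^0_1$-complete [16]. Each instruction halts, increments a counter, or tests a counter and decrements it if it is positive. We represent counter values by variables of the generated code. Put
$$\mathsf{Code}=\Box\mathsf{bool},\qquad \mathsf{Db}=(\mathsf{Code}\to\mathsf{Code}\to\mathsf{Code})\to\mathsf{Code},$$
$$\mathsf{Gen}=\mathsf{Db}\to\mathsf{Code}\to\mathsf{Code}\to\mathsf{Code}.$$
Write $M\wedge N$ for $\mathsf{if}\ M\ \mathsf{then}\ N\ \mathsf{else}\ \mathsf{false}$. Let $\mathit{eq}$ be Boolean equality, and let $\mathit{all}=\lambda p.\,p\ \mathsf{true}\wedge p\ \mathsf{false}$. Define
$$
\begin{aligned}
\mathit{inc}_1\,k\,d\,a\,b&=\big\langle \mathit{all}\,\big(\lambda x.\,{\sim}\big(k\ (\lambda j.\,\mathsf{if}\ \mathsf{read}\ \mathsf{then}\ j\,a\,\langle x\rangle\ \mathsf{else}\ d\,j)\ \langle x\rangle\ b\big)\big)\big\rangle,\\
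\mathit{test}_1\,k_0\,k_1\,d\,a\,b&=\mathsf{if}\ \mathsf{read}\ \mathsf{then}\ \langle \mathit{eq}\ ({\sim}a)\ \mathsf{true}\wedge{\sim}(k_0\,d\,a\,b)\rangle\\
&\qquad\mathsf{else}\ d\,\big(\lambda p.\lambda c.\,\langle\mathit{eq}\ ({\sim}a)\ ({\sim}c)\wedge{\sim}(k_1\,d\,p\,b)\rangle\big).
\end{aligned}
$$
The functions $\mathit{inc}_2$ and $\mathit{test}_2$ act on $b$ in the same way. According to the instruction at state $q$, define $G_q\,d\,a\,b$ to be
$$\langle\mathsf{true}\rangle,\qquad \mathit{inc}_i\,G_{q'}\,d\,a\,b,\qquad\text{or}\qquad \mathit{test}_i\,G_{q'}\,G_{q''}\,d\,a\,b .$$
In the last case, $q'$ is the zero branch. The mutual recursion is coded by one recursive function with Boolean parameters for $q$. With $q_0$ the initial state, put
$$U=\lambda n.\ \mathsf{run}\,\big(n\ \mathit{inc}_1\ G_{q_0}\ (\lambda j.\langle\mathsf{false}\rangle)\ \langle\mathsf{true}\rangle\ \langle\mathsf{true}\rangle\big)\ :\ \mathsf{Nat}_{\mathsf{Gen}}\to\mathsf{bool}.$$

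**Lemma 6.1.** The program $U\,\overline n$ never fails. It can return $\mathsf{true}$ if and only if the machine halts from $(n,0)$.

**Theorem 6.2 (Limits of Elimination).** In the finite store-free language with $\mathsf{read}$:

1. $U$ is not contextually equivalent to any splice-free expression.
2. Scope safety is $\Pi^0_1$-complete. Hence no type system with a recursively enumerable set of typable programs accepts exactly the scope-safe ones.

The term $U$ uses only two stages, no CSP, and a single $\mathsf{run}$ of closed code. By Lemma 5.3 and Theorem 5.4, neither input alone nor splices alone cause this undecidability.

## 7 Relation to Bounded Modal Logic

With input, every decidable sound check must reject some safe programs. We show that the replay check rejects none that **BML** accepts.

Let $\mathbf{BML}^+$ be the term calculus of [19], recalled in Appendix F, extended with Booleans, conditionals, $\mathsf{read}$, and constants $\mathsf{fix}:(A\to A)\to A$. Here $A$ is any function type or classifier-quantified type, so recursion may be polymorphic in classifiers.

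The erasure $|-|$ into our store-free language drops classifiers. On types, it sends atoms to $\mathsf{bool}$, sends $\Box^{\succeq\gamma}A$ to $\Box|A|$, and sends $\forall\gamma\succeq\delta.A$ to $\mathsf{bool}\to|A|$. On terms,
$$|\mathbf{quo}\{M\}|=\langle|M|\rangle,\qquad|\mathbf{unq}_{\tau_1\dots\tau_k}\{M\}|=\mathsf{unq}_k|M|,$$
$$|\lambda\gamma\succeq\delta.M|=\lambda\_.|M|,\qquad|M\gamma|=|M|\ \mathsf{true},\qquad|\mathsf{fix}|=\lambda h.\,\mathsf{rec}\,f\,x.\,h\,f\,x .$$

**Theorem 7.1.** The replay check accepts $|M|$ for every closed, well-staged $\mathbf{BML}^+$ term $M:\mathsf{bool}$. It also accepts $\mathsf{run}((\lambda x.\langle x\rangle)\,\mathsf{true})$, which is not the erasure of any such term.

The proof interprets a classifier by one bit, recording whether its scope is available. Thus the check covers higher-rank classifier polymorphism without inferring any classifiers.

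The check applies to programs with integers after the usual abstraction: forget integer values and let comparisons return $\mathsf{read}$. This abstraction preserves **BML** typings and can mimic every run of the original program.

## 8 Related Work

**Unstaging and the Semantics of Staged Programs.** Kameyama, Kiselyov and Shan [11] translate a two-stage language with classifiers into System F, representing code by functions of an environment. Choi et al. [5] unstage Lisp-like, unhygienic quotation using records. Chen et al. [4] compile environment classifiers to contextual modal types. Theorem 3.6 needs no classifier typing, leaves types unchanged, and lands in an unstaged fragment of its own source language. The last property is what gives full abstraction.

Inoue and Taha [9] characterize equivalence in pure untyped MetaML by applicative bisimulation and study when annotations can be erased. Tan and Wei [25] prove erasure results with let-insertion, keeping the first stage free of store effects. Our dry runs and snapshots account for the behavior that erasure loses.

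Benaissa et al. [1] study categorical models of modal staging calculi. Yin, Murawski and Ong [26] give a fully abstract trace semantics for Contextual MetaML. Their language has private references, and its code types list the free variables of code. Our full abstraction theorem has only a global store, but treats the direct binding discipline of MetaML. We know of no earlier fully abstract denotational model for that discipline with `run` and unrestricted CSP.

**Static and Dynamic Scope Checks.** The closest precursor of Section 5 is the work of Suwa et al. [22]. They use higher-order model checking to verify that a generator produces only closed, well-typed code. Our problem includes executing generated code, which can influence further generation. By Section 6, executing code changes what is decidable.

Calcagno, Moggi and Taha [3] infer classifiers in ML style. Refined classifiers [12, 18] handle dynamically allocated references, which our decision procedure does not. Lee et al. [14] compare dynamic checks, including checks that reject extruded names before they are evaluated.

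**Techniques.** The proof of Lemma 3.2 adapts the method of Mason and Talcott [15], and Lemma 5.3 follows Plotkin [20]. Calcagno, Moggi and Sheard [2] also treat extruded variables as dead code. Store snapshots go back at least to Johnson and Duggan [10], and Koppel, Scherer and Solar-Lezama [13] use replay to implement continuations. Clairambault and Murawski [6] show that binding structure makes the monadic second-order theory of generated Böhm trees undecidable, a phenomenon related to Section 6.

## 9 Conclusion and Future Work

In deterministic MetaML with a global store, every splice can be replaced by a dry run and a replay. The language therefore inherits its semantics from an unstaged language. In the stratified Boolean case, it also inherits an exact test for scope safety. With input, staged Boolean programs can compute more than unstaged ones, and no recursively axiomatized logic describes exactly the safe ones.

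These results observe code only by running it, and the translation gives up the efficiency that motivates staging. Intensional observation of code, control operators, and full abstraction with private references remain to be studied.

## A Proofs for Section 2

**Proof of Lemma 2.2.** For (1), choose generated names outside $E$. Every rule applies inside $E$ and leaves $E$ unchanged.

For (2), choose generated names outside the domain of $\theta$ and the free variables of its range. Since variables are not values, $\theta$ maps values to values and evaluation contexts to evaluation contexts. An expression inserted into a quotation contributes no owned splice. Hence $\theta$ maps the template and splice arguments of $Q$ to those of $Q\theta$. By freshness, it commutes with hole filling and with the substitutions in the rules. It therefore maps every step to a step.

For (3), such a $\theta$ also maps failing configurations to failing configurations. It thus preserves each of the three exclusive cases: value, failure, and redex of a given kind. The runs correspond in both directions. ∎

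## B Proofs for Section 3

**Proof of Lemma 3.2.** Let $\vec y$ list the free variables of $M$ and $N$. Extend the syntax with terms $X(\vec w)$, where each $w_j$ is a value, a variable or $\mathsf{err}$ of the type of $y_j$. Such a term has the type of $M$ and depth $0$. It is not a value and has no reduction rule. The extended syntax is closed under the substitutions made by reduction.

For an extended configuration $c$, obtain $c\{M\}$ by replacing each $X(\vec w)$ with $M[\vec w/\vec y]$, innermost first. This operation preserves values, evaluation contexts and owned splices. It commutes with substitution and hole filling, because the free variables of $M$ lie in $\vec y$. The same holds for $c\{N\}$.

We claim that $o\in\mathrm{Out}(c\{M\})$ implies $o\in\mathrm{Out}(c\{N\})$. Call an occurrence of $X$ *exposed* if it lies inside no $\mathsf{rec}$, quotation or template. We use lexicographic induction on the length of a run of $c\{M\}$ to $o$, and then on the number of exposed occurrences in $c$.

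*Case: $c$ is a value or fails.* Both instances have the same immediate outcome.

*Case: $c$ has a redex in evaluation position.* The first step of the run has the form $c\{M\}\to c'\{M\}$ with $c\to c'$. Then $c\{N\}\to c'\{N\}$, and the induction hypothesis applies to $c'$.

*Case: $c=(E[X(\vec w)],\sigma)$.* Put $c_1=(E[M[\vec w/\vec y]],\sigma)$. Then $c_1\{M\}=c\{M\}$. No occurrence of $X$ in $\vec w$ is exposed, so $c_1$ has fewer exposed occurrences than $c$. By induction, $o\in\mathrm{Out}(c_1\{N\})$. For the simple substitution $\theta=[\vec w\{N\}/\vec y]$ we have
$$c_1\{N\}=(E\{N\}[M\theta],\,\sigma\{N\}),\qquad c\{N\}=(E\{N\}[N\theta],\,\sigma\{N\}).$$
Hence $M\lesssim N$ gives $o\in\mathrm{Out}(c\{N\})$.

The lemma is the claim for the configurations $(E[C[X(\vec y)]\theta],\sigma)$. ∎

**Proof of Lemma 3.3.** By Lemma 2.2(1), $(E[N\theta],\sigma)\to^*(E[M\theta],\sigma)$. Every outcome of the latter configuration is therefore an outcome of the former. If reduction is deterministic, the converse holds too. ∎

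**Proof of Lemma 3.5.** For simple $\theta$, we have $\mathcal R(Q)\theta=\mathcal R(Q\theta)$ up to renaming. It thus suffices to compare $(E[Q],\sigma_0)$ and $(E[\mathcal R(Q)],\sigma_0)$. Take $\vec x$ fresh for $E$ and $\sigma_0$.

The first configuration evaluates $N_1,\dots,N_n$ in order from $\sigma_0$, with $\vec x$ free. The second substitutes $\sigma_0$ for $s$. It then evaluates $N_1[\mathsf{err}/\vec x],\dots,N_n[\mathsf{err}/\vec x]$ in order from $\sigma_0=\sigma_0[\mathsf{err}/\vec x]$. By Lemma 2.2(1,3), these phases run in lockstep when given the same inputs. If one fails or diverges, so does the other.

Otherwise, by typing, there are runs
$$(N_i,\sigma_{i-1})\to^*(\langle L_i\rangle,\sigma_i)\qquad(1\le i\le n). \tag{2}$$
Put $\kappa_i=[\mathsf{err}/(\vec x\setminus\vec x_i)]$, $L_i'=L_i\kappa_i$ and $R_i'=R_i[\sigma_0/s]$. The two configurations reach, respectively,
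$$(E[\langle T[L_1',\dots,L_n']\rangle],\ \sigma_n[\mathsf{err}/\vec x])\quad\text{and}\quad(E[\langle T[R_1',\dots,R_n']\rangle],\ \sigma_n[\mathsf{err}/\vec x]). \tag{3}$$

We show that $(R_i'\theta,\sigma)\to^*(L_i'\theta,\sigma)$ for all $\sigma$ and simple $\theta$. The term $R_i'\theta$ saves $\sigma$ and installs $\sigma_0\theta$. This equals $\sigma_0\kappa_i\theta$, because $\vec x$ is fresh for $\sigma_0$. It then evaluates $(N_1;\dots;N_i)\kappa_i\theta$. Apply Lemma 2.2(2), with the substitution $\kappa_i\theta$, to the first $i$ runs in (2). This shows that the evaluation can return $\langle L_i'\theta\rangle$. Finally $\sigma$ is restored, and $\mathsf{run}$ removes the quotation.

In a store-free language, evaluation introduces no new free variables into its result. Hence $L_i'=L_i$. Lemma 2.2(2) then gives the same conclusion for $R_i'=\mathsf{run}\,N_i$.

By Lemma 3.3, $L_i'\lesssim R_i'$, with equivalence in a deterministic language. Applying Lemma 3.2 at each hole gives $\langle T[\vec L']\rangle\lesssim\langle T[\vec R']\rangle$, again with equivalence in a deterministic language. This is the required comparison of the configurations in (3). ∎

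**Proof of Theorem 3.6.** Suppose $M$ contains a splice. Choose a minimal subterm $Q$ of depth $0$ that contains one. Every expression other than a quotation has only expressions as immediate subterms, so $Q$ is a quotation. By minimality, its body has depth $1$ and the arguments $N_i$ of its owned splices are splice-free.

Replacing $Q$ by $\mathcal R(Q)$ removes at least one splice and adds none. It preserves types and adds no free variables. Repeating this step terminates with a splice-free term $M^\circ$. Lemmas 3.5 and 3.2 give the stated relations.

For the closed form (1), use induction on the number of splices in the expression, and then on its size. The only case not immediate from Lemma 3.2 is a quotation $Q$ that owns a splice. There, Lemma 3.5 relates $Q$ to
$$N_1[\mathsf{err}/\vec x_1];\ \dots;\ N_n[\mathsf{err}/\vec x_n];\ \langle T[\mathsf{run}\,N_1,\dots,\mathsf{run}\,N_n]\rangle .$$
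Each $N_i[\mathsf{err}/\vec x_i]$, and also the quoted body, is an expression with fewer splices than $Q$. By induction we may replace each by its translation.

It remains to see that the result is $Q^\circ$. Translation commutes with substituting $\mathsf{err}$. Moreover, a quotation inside $T$ owns neither the splice at hole $i$ nor any splice inside $N_i$. It acquires none when that splice becomes $\mathsf{run}\,N_i$, since $d(N_i)=0$. The body of $Q$ and $T[\mathsf{run}\,N_1,\dots,\mathsf{run}\,N_n]$ therefore have the same translation. ∎

## C Proofs for Section 4

**Proof of Theorem 4.1.** Theorem 3.6 and Lemma 3.2 give $M\approx M^\circ$ and $N\approx N^\circ$. This proves the left-to-right implication.

Conversely, suppose $M^\circ\approx_0N^\circ$, and let $C$ be any program context. Put $H=\lambda t.\,C[\mathsf{run}\,t]$ with $t$ fresh. This is a closed expression. Lemmas 3.2 and 3.3 and Theorem 3.6 give
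$$C[M]\simeq C[\mathsf{run}\langle M^\circ\rangle]\simeq H\,\langle M^\circ\rangle\simeq H^\circ\langle M^\circ\rangle,$$
and likewise for $N$. The context $H^\circ\langle[\,]\rangle$ is splice-free, so $C[M]$ and $C[N]$ have the same outcomes. The argument is unchanged if only Boolean outcomes are observed. ∎

**Proof of Corollary 4.2.** When failure is identified with divergence, the splice-free language is FPC up to the definable isomorphism $\Box A\cong 1\to A$. Apply Theorem 4.1 and the full abstraction theorem of [21]. ∎

## D Proofs for Section 5

**Proof of Lemma 5.2.** The store-free case is immediate. Otherwise, consider one replacement of $Q$ by $\mathcal R(Q)$. The typing of an expression depends only on the last flag, since no $\mathsf{unq}$ inside it reaches an earlier entry.

On the path from $Q$ to an owned splice, only flags of positive levels change. The splice rule therefore forces the last flag at $Q$ to be $1$. It also gives $N_i:\Box_{\delta_i}B_i$ under that flag, with $\delta_i$ at most the last flag at hole $i$.

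Substituting $\mathsf{err}$ preserves typing, so the binding of $s$ and the dry run are typed under flag $1$. By the rule for $\mathsf{with}$, the argument of $\mathsf{run}$ in $R_i$ has type $\Box_{\delta_i}B_i$ under any flag. Hence $R_i:B_i$ at hole $i$, and $\mathcal R(Q)$ has the type of $Q$. ∎

**Proof of Lemma 5.3.** First, every operational outcome appears in the denotation. More generally, let $M:A$ be closed and splice-free, and suppose $(M,\sigma)\to^*(V,\sigma')$. Then $V$ and $\sigma'$ have typings such that:

- under flag $1$, $([\![V]\!],[\![\sigma']\!])\in[\![M]\!]([\![\sigma]\!])$;
- under flag $0$, $\sigma'=\sigma$ and $[\![V]\!]\in[\![M]\!]$.

If the run fails instead, the corresponding set contains $\mathsf{fail}$. These claims follow by induction on the length of the run and then on the typing derivation, splitting the run into the evaluations of subterms. Application uses substitution of values and the fixed-point equation. A run of $\mathsf{with}\ W\ \mathsf{do}\ N$ consists of a run of $(N,W)$ followed by restoration of $\sigma$, which matches its interpretation.

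For the converse, define relations $d\lhd_AV$ on closed values and $t\lhd_A^\delta M$ on closed expressions.

- $d\lhd_{\mathsf{bool}}V$ if $d=V$.
- $d\lhd_{A\to_\delta B}V$ if $e\lhd_AW$ implies $d(e)\lhd^\delta_BV\,W$.
- $d\lhd_{\Box_\delta A}V$ if $d\lhd_A^\delta\mathsf{run}\,V$.
- $t\lhd^0_AM$ if, for every closed $\sigma$, each element of $t$ is matched by a run of $(M,\sigma)$. Here $\mathsf{fail}$ is matched by failure, and $d$ by a result $(V,\sigma)$ with $d\lhd_AV$.
- $t\lhd^1_AM$ if, whenever $s\lhd_S\sigma$, each element of $t(s)$ is matched by a run of $(M,\sigma)$. Here $\mathsf{fail}$ is matched by failure, and $(d,s')$ by a result $(V,\sigma')$ with $d\lhd_AV$ and $s'\lhd_S\sigma'$.

The definition is well founded because $\lhd_S$ does not involve $\lhd^1$. The relations are downward closed on the left. The computation relations contain the least element and are preserved by sequencing and by undoing a reduction that does not touch the cell.

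Induction on typing now shows that each term, with related values substituted for its variables, is related to its denotation. For $\mathsf{with}$, apply the hypothesis for the body to the installed store, and note that the original store is restored. For $\mathsf{rec}$, use induction on the Kleene iterates, which reach the fixed point after finitely many steps. At type $\mathsf{bool}$, this shows that every denoted outcome is realized by a run.

Finally, denotations are computable because all the posets are finite. ∎

**Proof of Theorem 5.4.** By Lemmas 5.2 and 5.3, $\mathrm{Out}(M^\circ,\sigma)$ is computable. By Theorem 3.6, it contains $\mathrm{Out}(M,\sigma)$, and equals it for deterministic programs. ∎

**Proof of Corollary 5.5.** The outcomes of $G\,\overline n$ are those of $G^\circ\,\overline n$. By Lemma 5.3, they depend only on $[\![\overline n]\!]$. This element lies in a finite set, and $[\![\overline{n+1}]\!]$ is a fixed computable function of it. Compute the sequence until an element repeats. ∎

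## E Proofs for Section 6

**Proof of Lemma 6.1.** Call $\mathsf{true}$ and the names generated so far *atoms*. Arrange them in a tree with root $\mathsf{true}$. When $\mathit{inc}_i$ generates $x$, its parent is the atom currently quoted in counter argument $i$.

At every call of a generator on $d,a,b$, the following invariant holds. The arguments $a$ and $b$ are quoted atoms. Depending on the input, $d\,j$ either returns $\langle\mathsf{false}\rangle$ or calls $j\,\langle\mathrm{parent}(x)\rangle\,\langle x\rangle$ for a name $x$ generated so far. Every such $x$ can be selected. The invariant holds initially, is extended to the new name by $\mathit{inc}_i$, and is preserved by $\mathit{test}_i$.

No name is evaluated during generation, and all later generation takes place under its binder. If generation terminates, it therefore yields a closed formula of the grammar
$$\varphi::=\mathsf{true}\mid\mathsf{false}\mid\mathit{all}(\lambda x.\varphi)\mid\mathit{eq}\ u\ v\wedge\varphi,$$
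where $u$ and $v$ are atoms. Running this formula cannot fail.

All its variables are universally quantified, and any two distinct atoms can be given different truth values. Hence the formula evaluates to $\mathsf{true}$ exactly when it ends in $\mathsf{true}$ and each of its equations has identical sides.

Read the depths of the atoms in $a$ and $b$ as counter values. After the initial $n$ increments they are $(n,0)$, and each further $\mathit{inc}_i$ increments counter $i$. In the first branch of $\mathit{test}_i$, the equation has identical sides exactly when that counter is zero. In the second branch, it has identical sides exactly when the selected name is the current atom. Such a selection exists exactly when the counter is positive, and passing to the parent then decrements it.

Thus a generation that produces a true formula follows the machine's computation to a halting state. Conversely, a halting computation determines inputs that produce a true formula. ∎

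**Proof of Theorem 6.2.** Suppose $U\approx U'$ with $U'$ splice-free. Lemma 5.3 would decide whether $U'\,\overline n$ can return $\mathsf{true}$, contradicting Lemma 6.1. This proves (1).

For (2), failure is witnessed by a finite run, so safety is in $\Pi^0_1$. The Boolean program
$$\mathit{bad}=\mathsf{run}\,\langle(\lambda x.\,{\sim}(\mathsf{run}\langle x\rangle))\,\langle\mathsf{true}\rangle\rangle$$
evaluates $x$ under its binder and fails. By Lemma 6.1, $\mathsf{if}\ U\,\overline n\ \mathsf{then}\ \mathit{bad}\ \mathsf{else}\ \mathsf{true}$ is scope-safe exactly when the machine does not halt from $(n,0)$. ∎

## F Full Definitions and Proofs for Section 7

We recall what is needed from [19]. A **BML** context $\Gamma$ has a current *position* $\mathrm{pos}(\Gamma)$, initially the global classifier $!$. It also has a preorder $\preceq$ on classifiers, generated by the edges below. Its items are:

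- $x:^\gamma A$, which declares $\gamma$, adds $\mathrm{pos}(\Gamma)\preceq\gamma$, and moves to $\gamma$.
- $\tau:\blacktriangleright^{\gamma\succeq\delta}$, which declares $\gamma$, adds $\delta\preceq\gamma$ and a stage edge $\tau$ from $\mathrm{pos}(\Gamma)$ to $\gamma$, and moves to $\gamma$.
- $\blacktriangleleft^\delta_{\vec\tau}$, which moves to $\delta$. It requires a path from $\delta$ to $\mathrm{pos}(\Gamma)$ consisting of $\preceq$-edges and exactly the stage edges $\vec\tau$, in order.
- $\gamma\succeq\delta$, which declares $\gamma$ and adds $\delta\preceq\gamma$.

Application, conditionals and constants are typed as usual. The other rules are below, with some term annotations omitted. $\mathrm{FC}$ denotes the set of free classifiers.
$$
\frac{x:^\gamma A\in\Gamma\quad\gamma\preceq\mathrm{pos}(\Gamma)}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x:^\gamma A\vdash M:B\quad\gamma\notin\mathrm{FC}(B)}{\Gamma\vdash\lambda x.M:A\to B}
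$$
$$
\frac{\Gamma,\tau:\blacktriangleright^{\gamma\succeq\delta}\vdash M:A\quad\gamma\notin\mathrm{FC}(A)}{\Gamma\vdash\mathbf{quo}\{M\}:\Box^{\succeq\delta}A}\qquad
\frac{\Gamma,\blacktriangleleft^\delta_{\vec\tau}\vdash M:\Box^{\succeq\gamma}A\quad\gamma\preceq\mathrm{pos}(\Gamma)}{\Gamma\vdash\mathbf{unq}_{\vec\tau}\{M\}:A}
$$
$$
\frac{\Gamma,\gamma\succeq\delta\vdash M:A}{\Gamma\vdash\lambda\gamma\succeq\delta.M:\forall\gamma\succeq\delta.A}\qquad
\frac{\Gamma\vdash M:\forall\gamma\succeq\delta.A\quad\delta\preceq\gamma'}{\Gamma\vdash M\gamma':A[\gamma'/\gamma]}
$$
In a *well-staged* term, each quotation pushes its $\tau$ onto an initially empty stack, and each $\mathbf{unq}_{\vec\tau}$ pops the suffix $\vec\tau$.

**Proof of Theorem 7.1.** Interpret $|M|^\circ$, given by (1), in the model of Section 5 with all flags $0$. We allow an environment $\eta$ to mark a variable as $\mathsf{err}$. The variable then denotes $\{\mathsf{fail}\}$, exactly as if $\mathsf{err}$ had been substituted for it.

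A *valuation* is a map $\rho$ from classifiers to $\{0,1\}$ such that $\rho(!)=1$ and $\gamma\preceq\delta$ implies $\rho(\gamma)\ge\rho(\delta)$. Define sets $\mathcal V_\rho(A)\subseteq[\![\,|A|\,]\!]$ as follows, where $\mathcal C_\rho(A)$ is the set of computations $t\subseteq\mathcal V_\rho(A)$. No member of $\mathcal C_\rho(A)$ contains $\mathsf{fail}$.

- At a base type, $\mathcal V_\rho$ contains every element.
- $f\in\mathcal V_\rho(A\to B)$ if $f$ maps $\mathcal V_\rho(A)$ into $\mathcal C_\rho(B)$.
- $t\in\mathcal V_\rho(\Box^{\succeq\gamma}A)$ if $\rho(\gamma)=0$ or $t\in\mathcal C_\rho(A)$.
- $f\in\mathcal V_\rho(\forall\gamma\succeq\delta.A)$ if $f(\mathsf{true})\in\mathcal C_{\rho[\gamma\mapsto b]}(A)$ for every $b\le\rho(\delta)$.

These sets are downward closed and depend only on the values of $\rho$ on $\mathrm{FC}(A)$.

Consider a subderivation $\Gamma\vdash N:A$. Let $p_0,\dots,p_{m-1}$ be the positions at which the quotations on its stack were entered, and put $p_m=\mathrm{pos}(\Gamma)$. If $N$ is an unquotation that pops $k$ entries and moves to $\delta$, then
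$$\delta\preceq p_{m-k}. \tag{4}$$
Indeed, for $k=0$ the required path has only $\preceq$-edges. For $k>0$ its first stage edge starts at $p_{m-k}$.

*Claim.* Let $\rho$ be a valuation with $\rho(p_j)=1$ for all $j\le m$. Suppose $\eta(x)\in\mathcal V_\rho(B)$ whenever $x:^\gamma B\in\Gamma$ and $\rho(\gamma)=1$. Then $[\![\,|N|^\circ]\!]\eta\in\mathcal C_\rho(A)$.

We prove the claim by induction on the derivation. Application, conditionals, Booleans and $\mathsf{read}$ are immediate.

*Case: variable.* Its classifier satisfies $\gamma\preceq p_m$, so $\rho(\gamma)=1$.

*Case: abstraction.* Given an argument in $\mathcal V_\rho$ of the domain type, extend $\eta$ by that argument and $\rho$ by $\gamma\mapsto1$. This is a valuation because $\rho(p_m)=1$. Apply the induction hypothesis, using that $\gamma$ occurs in neither the domain nor the result type.

*Case: unquotation.* By (4), the new position has value $1$. The induction hypothesis puts the argument in $\mathcal C_\rho(\Box^{\succeq\gamma}A)$. Since $\gamma\preceq p_m$, we have $\rho(\gamma)=1$. Running any of its results therefore gives a member of $\mathcal C_\rho(A)$.

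*Case: quotation of type $\Box^{\succeq\delta}A$.* First consider the dry run of an owned splice with argument $N_i$. The term $N_i$ is typed by a smaller derivation, with the same stack as the quotation.

Extend $\rho$ by $0$ on every classifier declared on the way to $N_i$, including the quotation's own. Every new $\preceq$-edge ends at a new classifier, so this is a valuation. Mark all variables bound on the way as $\mathsf{err}$. Their classifiers have value $0$, so the condition on the environment still holds. By (4), applied at that splice, the position of $N_i$ lies below $p_m$ and has value $1$. The induction hypothesis shows that this dry run cannot fail.

It remains to check the returned thunk. If $\rho(\delta)=0$, there is nothing to prove. Otherwise give the quotation's own classifier the value $1$ and apply the induction hypothesis to the body. That classifier does not occur in $A$.

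*Case: classifier abstraction.* For each $b\le\rho(\delta)$, the map $\rho[\gamma\mapsto b]$ is a valuation. Apply the induction hypothesis to it.

*Case: classifier application.* From $\delta\preceq\gamma'$ we get $\rho(\gamma')\le\rho(\delta)$. Take $b=\rho(\gamma')$, and use $\mathcal V_\rho(A[\gamma'/\gamma])=\mathcal V_{\rho[\gamma\mapsto b]}(A)$.

*Case: $\mathsf{fix}$.* Let $h\in\mathcal V_\rho(A\to A)$. The first Kleene iterate $f_0$ is constantly $\emptyset$ and lies in $\mathcal V_\rho(A)$. If $f_i\in\mathcal V_\rho(A)$, then $h(f_i)\subseteq\mathcal V_\rho(A)$. Hence the next iterate, $f_{i+1}(x)=\bigcup_{g\in h(f_i)}g(x)$, also lies in $\mathcal V_\rho(A)$. The least fixed point is one of these iterates.

This proves the claim. For the empty context it gives $\mathsf{fail}\notin[\![\,|M|^\circ]\!]$. By Lemma 5.3, the replay check accepts $|M|$.

Finally, $\mathsf{run}((\lambda x.\langle x\rangle)\,\mathsf{true})$ is splice-free and returns $\mathsf{true}$, so it is accepted. In a $\mathbf{BML}^+$ typing, the bound of the quotation would have to lie above the classifier $\gamma$ of $x$. At that point $\gamma$ is the only such classifier. The body of the abstraction would then have type $\Box^{\succeq\gamma}\mathsf{bool}$, which the abstraction rule forbids. ∎
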